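\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bk}{\mathbf k}
\begin{document}
\title{All Local Conservation Laws of the Negative and Mixed Volterra Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local conservation laws of the negative and mixed Volterra flows of Zhu and Tam, of every order. Densities and fluxes may depend on any finite number of shifts and time derivatives, and explicitly on $n$ and $t$. The laws found by Zhu and Tam span a subspace of infinite codimension. A basis is obtained by adding a second infinite family, which comes from the point $\lambda=0$, the density $\ln u_n$, and one non-autonomous law. The classification is proved for a wider class of flows, whose time evolution matrix has nondegenerate poles of arbitrary positions and orders. This class contains Adler's generic negative flows and their sums.
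\end{abstract}

\section{Introduction}
An integrable lattice usually comes with an infinite list of conservation laws, read off from its Lax pair. The construction does not tell us whether the list is complete. We settle this question for the negative and mixed flows attached to the Volterra lattice
\begin{equation}\label{volterra}
\dot u_n=u_n(u_{n+1}-u_{n-1}).
\end{equation}
These flows have Lax pairs
\begin{equation}\label{lax}
E\psi_n=U_n\psi_n,\qquad \dot\psi_n=V_n\psi_n,\qquad
U_n=\begin{pmatrix}\lambda&u_n\\-1&0\end{pmatrix},
\end{equation}
where $E$ is the shift $n\mapsto n+1$, and are given by the zero curvature equation
\begin{equation}\label{zc}
\dot U_n=V_{n+1}U_n-U_nV_n .
\end{equation}

Pritula and Vekslerchik \cite{PV} introduced negative flows by taking $V_n$ polynomial in $\lambda^{-1}$. Zhu and Tam \cite{ZT} gave another form of this hierarchy and mixed it with the positive flows. For all these flows they obtained infinitely many conservation laws by expanding a discrete Riccati equation at $\lambda=\infty$. Vekslerchik \cite{V} expressed the laws of the positive hierarchy through the tau-function. More recently, Adler \cite{A} defined negative flows with a pole at an arbitrary value of $\lambda^2$.

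The expansion of a Riccati equation at a singular point of a Lax pair is a standard source of conservation laws \cite{WSK,HY}. For the dressing chain, to which the first negative flow is related, laws in both the $t$-direction and the $n$-direction are known; see \cite{GHY}. These are existence results. Completeness theorems are known for the local integrals of affine Toda field theories \cite{FF} and of a lattice sine-Gordon system \cite{EF}. We know of none for the negative or mixed Volterra flows.

In this paper we give a basis of the space of all local conservation laws of each such flow, with explicit densities and fluxes. Section 2 puts the flows into a common form. Section 3 constructs the laws by the Riccati method and states the theorem. Section 4 proves that they are independent and that there are no others, which is our main contribution.

Three ideas in the proof are borrowed. We use transitive actions of loop algebras, in the spirit of \cite{FF,EF}. We differentiate with respect to the outermost variables, as in the symmetry approach \cite{Y}. Lemma~\ref{rayleigh} is a lattice version of Wigner's $2n+1$ rule in perturbation theory.

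\section{Flows with rational time evolution matrix for the spectral problem (\ref{lax})}
Put $q_n=\ln u_n$, $\Delta=E-1$ and
\[
V_n=\begin{pmatrix}A_n&-u_nC_{n+1}\\ C_n&A_{n-1}+\lambda C_n\end{pmatrix}.
\]
As in \cite{PV,ZT}, equation (\ref{zc}) becomes
\begin{equation}\label{AC}
\lambda\Delta A_n+u_{n+1}C_{n+2}-u_nC_n=0,\qquad
\dot q_n=\Delta(A_n+A_{n-1}+\lambda C_n).
\end{equation}
A flow will be specified by two functions, both holomorphic in $t$. The first is an even polynomial $\Theta(\lambda,t)$. The second is an odd rational function $\Omega(\lambda,t)$ vanishing at $\lambda=\infty$, with a fixed set of poles $P=-P$. Near $\alpha\in P$,
\[
\Omega=\omega_\alpha(t)(\lambda-\alpha)^{-d_\alpha}+\cdots,\qquad \omega_\alpha(t)\neq0 .
\]

\medskip\noindent\underline{2.1 Construction of the flows}\medskip

The ratio $y_n=-\psi_{1,n}/\psi_{2,n}$ satisfies
\begin{equation}\label{ric}
y_{n+1}=\lambda-u_n/y_n .
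\end{equation}
At each $\alpha\in P$ take a formal solution $y_n=\sum_{j\ge0}y_n^{(\alpha,j)}(\lambda-\alpha)^j$. Its coefficients at one site are free. A second solution is $\bar y_n(\lambda)=-y_n(-\lambda)$, so the series of $\bar y_n$ at $\alpha$ comes from that of $y_n$ at $-\alpha$. We assume that $u_n$, $y_n(\alpha)$ and $y_n(\alpha)-\bar y_n(\alpha)$ do not vanish. At $\lambda=\infty$ we take instead the two solutions
\[
y_n=\lambda-\cfrac{u_{n-1}}{\lambda-\cfrac{u_{n-2}}{\lambda-\cdots}},\qquad
\bar y_n=\cfrac{u_n}{\lambda-\cfrac{u_{n+1}}{\lambda-\cdots}} .
\]
Thus $y_n$ and $\bar y_n$ are collections of series, one for each point of $P\cup\{\infty\}$. We write $[F]_{\alpha,j}$ for the coefficient of $(\lambda-\alpha)^j$ in $F$. Set
\[
g_n=\frac1{y_n-\bar y_n},\qquad \kappa_n=\tfrac12(y_n+\bar y_n)g_n .
\]
On $P$, $g_n$ is even in $\lambda$ and $\kappa_n$ is odd. At infinity the parities are reversed. From (\ref{ric}),
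\begin{equation}\label{ids}
u_ng_{n+1}=y_n\bar y_ng_n,\qquad \kappa_n+\kappa_{n-1}=\lambda g_n,\qquad \kappa_n^2-\tfrac14=u_ng_ng_{n+1},
\end{equation}
and the last two relations give
\begin{equation}\label{ids2}
\lambda\Delta\kappa_n=u_{n+1}g_{n+2}-u_ng_n .
\end{equation}

For a collection of series $F$, let
\[
\langle F\rangle=\sum_{\alpha\in P}\res_\alpha(\Omega F)+\bigl(\text{coefficient of $\lambda^{-1}$ in $\Theta F$ at $\infty$}\bigr).
\]
Let $\pi F$ be the sum of the principal parts of $\Omega F$ at the points of $P$, minus the polynomial part of $\Theta F$ at infinity. Then $\pi(\lambda F)=\lambda\pi F-\langle F\rangle$, and $\langle\kappa_n\rangle=0$ by parity. Define
\begin{equation}\label{defAC}
C_n=\pi g_n,\qquad A_n=-\pi\kappa_n,\qquad f_n=\langle g_n\rangle .
\end{equation}
Applying $\pi$ to (\ref{ids2}) gives the first equation of (\ref{AC}). Applying it to the middle relation of (\ref{ids}) gives $A_n+A_{n-1}+\lambda C_n=f_n$. We obtain the flow
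\begin{equation}\label{flow}
\dot u_n=u_n(f_{n+1}-f_n).
\end{equation}
Its fields are $u_n$ and the coefficients of the principal parts of $A_n$ and $C_n$. Since $y_n=(\kappa_n+\frac12)/g_n$, these coefficients are interchangeable with $y_n^{(\alpha,j)}$, $j<d_\alpha$. The lattice system therefore consists of (\ref{flow}) and of (\ref{ric}) modulo $(\lambda-\alpha)^{d_\alpha}$, $\alpha\in P$.

\medskip\noindent\underline{2.2 Dynamical variables}\medskip

The time part of (\ref{lax}) reads
\begin{equation}\label{tric}
\dot y_n=\cR_n(y_n):=C_ny_n^2+(2A_n-f_n)y_n+u_nC_{n+1},
\end{equation}
or equivalently
\begin{equation}\label{gen}
\frac{d}{dt}\ln y_n=Q_{n+1}-Q_n,\qquad Q_n=f_n-A_n-y_nC_n .
\end{equation}
Near $\alpha\in P$ we have $Q_n=-\Omega/2+O(1)$ and $\cR_n'(y_n)=\Omega+O(1)$. Hence $\cR_n(y_n)$ has no pole at $\alpha$, and (\ref{tric}) is triangular:
\begin{equation}\label{tri}
\dot y_n^{(\alpha,j)}=\omega_\alpha\,y_n^{(\alpha,j+d_\alpha)}+\cdots .
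\end{equation}
The omitted terms involve only $t$, $u$, the $y_n^{(\alpha,i)}$ with $i<j+d_\alpha$, and the $y_n^{(\beta,i)}$ with $\beta\in P$, $i<d_\beta$.

By (\ref{zc}), for any solution of (\ref{ric}) the defect $\epsilon_n=\dot y_n-\cR_n(y_n)$ satisfies $\epsilon_{n+1}=u_ny_n^{-2}\epsilon_n$. So (\ref{ric}) and (\ref{tric}) are compatible. For the two solutions at infinity the factor $u_ny_n^{-2}$ has degree $\mp2$ in $\lambda$, while the degree of $\epsilon_n$ is bounded above uniformly in $n$. Thus (\ref{tric}) holds there automatically.

Given a solution of the lattice system, use (\ref{tri}) to define $y_n^{(\alpha,j)}$ for $j\ge d_\alpha$. The series $\lambda-u_n/y_n$ and $y_{n+1}$ solve the same equation (\ref{tric}) and share their first $d_\alpha$ coefficients, so they coincide. It follows that, for any fixed $n$,
\begin{equation}\label{coords}
t,\qquad u_i\quad(i\in\mathbb Z),\qquad y_n^{(\alpha,j)}\quad(\alpha\in P,\ j\ge0)
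\end{equation}
is a complete set of independent dynamical variables. A function of finitely many of them is the same thing as a function of $t$ and of finitely many shifts and time derivatives of the fields. The total time derivative $D$ is given by $Dt=1$, (\ref{flow}) and (\ref{tric}).

Let $D_1$ be the derivation of the same variables obtained from $\Omega=0$, $\Theta=\lambda^2$, with $D_1t=0$. Here $C_n=-\lambda$, $A_n=\frac12\lambda^2+u_n$, and the flow is (\ref{volterra}). From (\ref{tric}), (\ref{ids}) and (\ref{ids2}),
\[
D_1g_n=u_n(g_{n+1}-g_n)+u_{n-1}(g_n-g_{n-1}).
\]
Taking $\langle\cdot\rangle$ gives $D_1f_n=D(u_n+u_{n-1})$. We recover the commutativity (cf.\ \cite{PV,A})
\begin{equation}\label{comm}
D_1Du_n=DD_1u_n .
\end{equation}

\medskip\noindent\underline{2.3 The flows of Zhu and Tam}\medskip

In \cite{ZT} the polynomial parts of $A_n,C_n$ are zero or those of a positive flow, which corresponds to a choice of $\Theta$. The principal parts are
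\[
\sum_{j=1}^ma_{m-j}\lambda^{-2j},\qquad \sum_{j=1}^mc_{m-j}\lambda^{1-2j},
\]
with $a_0$ constant and $u_nc_{0,n}c_{0,n+1}=1$. We check that these flows have the form (\ref{flow}) with $P=\{0\}$ and $d=d_0=2m-1$, whatever the summation constants.

After adding a scalar matrix to $V_n$, we may assume by (\ref{AC}) that $f_n=A_n+A_{n-1}+\lambda C_n$ is independent of $\lambda$. Then $a_0=0$ and
\[
\Delta(A_n^2-u_nC_nC_{n+1})=f_{n+1}\Delta A_n=O(\lambda^{1-d}).
\]
Hence the principal part $\Omega$ of the odd series $2(A_n^2-u_nC_nC_{n+1})^{1/2}=2\mathrm i\lambda^{-d}+\cdots$ does not depend on $n$. Put $y_n=(\Omega/2-A_n)/C_n$. Then $C_n=\Omega g_n$, $A_n=-\Omega\kappa_n$, and
\[
y_n(\lambda-y_{n+1})=\frac{(\Omega/2-A_n)(f_{n+1}-A_n-\Omega/2)}{C_nC_{n+1}}=u_n+O(\lambda^d),
\]
as required. Fixing $\Omega$ amounts to fixing the non-alternating summation constants.

\section{Conservation laws for the flows (\ref{flow})}
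Fix any values of the variables (\ref{coords}) that satisfy the nonvanishing conditions of Section 2.1. A \emph{local function} is a sequence $F=(F_n)$ of holomorphic germs at this point such that, for some $N$ independent of $n$, $F_n$ depends only on
\[
t,\qquad u_{n-N},\dots,u_{n+N},\qquad y_n^{(\alpha,j)}\quad(j\le N).
\]
The explicit dependence on $n$ is arbitrary, and $(EF)_n=F_{n+1}$. Functions with singularities are included by choosing the point away from them. The tau-function of \cite{PV,ZT} is a potential and is not itself local.

Let $\cK$ be the ring of germs of functions of $t$. Write $F\equiv G$ if $F-G\in\im\Delta$. Every function of $n$ and $t$ alone is $\equiv0$, so branches of logarithms do not matter. A \emph{conservation law} is a pair of local functions with
\[
D\rho_n=J_n-J_{n+1}.
\]
It is \emph{trivial} if $\rho=\Delta G$ and $J+DG\in\cK$ for some local $G$.

Expanding (\ref{gen}) at infinity gives the laws of \cite{ZT}:
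\begin{equation}\label{rho}
-\ln(y_n/\lambda)=\sum_{j\ge1}\rho_n^{(j)}\lambda^{-2j}.
\end{equation}
The flux of $\rho^{(j)}$ is the coefficient of $\lambda^{-2j}$ in $Q_n$. The density $\rho_n^{(j)}$ is homogeneous of degree $j$. It equals $u_{n-1}\cdots u_{n-j}$ plus a polynomial in $u_{n-1},\dots,u_{n-j+1}$. In particular $\rho^{(1)}\equiv u_n$ and
\[
\rho^{(2)}\equiv u_nu_{n+1}+\tfrac12u_n^2,\qquad
\rho^{(3)}\equiv u_nu_{n+1}(u_n+u_{n+1}+u_{n+2})+\tfrac13u_n^3 .
\]

By Section 2.2 the expansions at the finite poles are local too. They give the laws
\begin{equation}\label{eta}
\eta_n^{(\alpha,j)}=[\ln y_n]_{\alpha,j},\qquad J_n=-[Q_n]_{\alpha,j},
\end{equation}
which are computed recursively from (\ref{tri}). The first relation of (\ref{ids}) says that $\ln y_n+\ln\bar y_n=q_n+\Delta\ln g_n$. Therefore
\begin{equation}\label{pair}
\eta^{(\alpha,j)}+(-1)^j\eta^{(-\alpha,j)}\equiv\delta_{j0}\,q .
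\end{equation}
Differentiating (\ref{ric}) in $\lambda$ and multiplying by $g_{n+1}$, we also get
\begin{equation}\label{dlam}
\partial_\lambda\ln y_n=g_{n+1}-\Delta(g_n\partial_\lambda y_n),\qquad\text{so that}\qquad \eta^{(\alpha,1)}\equiv g(\alpha).
\end{equation}

There are three more laws. The density $q_n$ has flux $-f_n$. With $b_n=\langle\kappa_n/\lambda\rangle$ we have $f_n=b_n+b_{n-1}$, so $(-1)^nq_n$ has flux $(-1)^n(b_n-b_{n-1})$. Finally, let $\langle\cdot\rangle_*$ be defined like $\langle\cdot\rangle$, with $\Omega,\Theta$ replaced by $\int_{t_0}^t\Omega\,dt$, $\int_{t_0}^t\Theta\,dt$. By (\ref{gen}) and (\ref{dlam}),
\begin{equation}\label{star}
\rho^*_n=nq_n+\langle\partial_\lambda\ln y_n\rangle_*,\qquad
J_n^*=\langle g_n\partial_\lambda y_n\rangle-nf_n-\langle\partial_\lambda Q_n\rangle_*
\end{equation}
is a conservation law.

Let $P_+$ contain one point from each pair $\pm\alpha$ of nonzero poles.

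\begin{theorem}
Let $P\neq\emptyset$. Modulo trivial laws, every conservation law of the flow (\ref{flow}) is a unique finite linear combination, with constant coefficients, of the laws with the following densities:
\begin{enumerate}
\item $\rho^{(j)}$ for $j\ge1$;
\item $\eta^{(0,2j-1)}$ for $j\ge1$, if $0\in P$;
\item $\eta^{(\alpha,j)}$ for $\alpha\in P_+$ and $j\ge0$;
\item $\ln u_n$ and $\rho^*$;
\item $(-1)^n\ln u_n$, if $0\notin P$.
\end{enumerate}
In particular, items 1, 2 and 4 give a basis for each negative or mixed flow of \cite{ZT}.
\end{theorem}

\section{Completeness of the conservation laws}
Let $\cI$ be the sum of $\im\Delta$ and the $\cK$-span of the listed densities other than $\rho^*$. By (\ref{pair}), $\cI$ contains every $\eta^{(\alpha,j)}$, and hence $\rho^*-nq$. Also $D\cI\subset\cI$ and $D_1\cI\subset\im\Delta$. To handle explicit time dependence we study the space
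\[
\cS=\{\rho:\ D\rho\in\cI\},
\]
which contains $\cI$ and all conserved densities. We shall prove that $\cS\subset\cI+\cK\,nq$. We first remove the variables $y^{(\alpha,j)}$ from a density one at a time, and then treat densities that depend only on $n$, $t$ and $u$.

\medskip\noindent\underline{4.1 Invariants of the shift}\medskip

Put
\[
\mu_\alpha=u_n/y_n(\alpha)^2,\qquad \Delta_\alpha=\mu_\alpha E-1,\qquad \Delta_{\alpha\beta}=\mu_\alpha\mu_\beta E-1 .
\]
By (\ref{ids}),
\begin{equation}\label{mug}
\mu_\alpha\mu_{-\alpha}\,g_{n+1}(\alpha)^2=g_n(\alpha)^2,\qquad \Delta_\alpha g(\alpha)=-1/y(\alpha).
\end{equation}
If $0\in P$, then $g_n(0)=1/(2y_n(0))$ and $\mu_0g_{n+1}(0)=-g_n(0)$.

\begin{lemma}\label{inv}
On local functions the following hold.

(a) $\ker\Delta=\cK$.

(b) $\ker\Delta_\alpha=0$ for $\alpha\ne0$, and $\ker\Delta_0=\cK\,(-1)^ng(0)$.

(c) $\ker\Delta_{\alpha\beta}=0$ for $\beta\neq-\alpha$, and $\ker\Delta_{\alpha,-\alpha}=\cK\,g(\alpha)^2$.

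(d) If $h\in\cK$ and $h\eta^{(\alpha,1)}\equiv0$, or equivalently $hg(\alpha)\equiv0$, then $h=0$.
\end{lemma}

\begin{proof}
Adjoin invertible series $s_n$ at the points of $P$, free at one site, with $s_{n+1}=s_ny_n^2/u_n$. Let $G$ be a local function of the enlarged set of variables with $EG=G$. Express $G_n=G_{n-i}=G_{n+i}$ through $t,u,y_n,s_n$. For large $i$, the second expression involves only the $u_j$ with $j<n$, and the third only those with $j\ge n$. So $G_n$ depends only on $t,y_n,s_n$.

For a polynomial $v(x)$ with coefficients in $\mathbb C[\lambda]$, let $L_v$ be the vector field
\[
\delta y_n=v(y_n),\qquad \delta s_n=-v'(y_n)s_n .
\]
This is the cotangent lift of $v\partial_x$, and $(y_n,s_n)\mapsto(y_{n+1},s_{n+1})$ is the cotangent lift of (\ref{ric}). Brackets and changes of site can therefore be computed on $v\partial_x$.

The field $\partial_{q_n}+L_x$ annihilates $y_{n+1}$ and $s_{n+1}$, so $L_xG_n=0$. The same fact at the sites $n+1$ and $n-1$ gives $L_vG_n=0$ for $v=\lambda x^2/u_n-x$ and $v=\lambda-x$. So this holds for $v=x,\lambda,\lambda x^2$. Taking brackets, it holds for all
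\[
v=v_0+v_1x+v_2x^2,\qquad v_0,v_2\ \text{odd in }\lambda,\quad v_1\ \text{even in }\lambda .
\]
Only finitely many Taylor coefficients enter $G_n$. By Hermite interpolation we may therefore, at any given point, take for $v_i$ arbitrary series of these parities.

Given a series $w$, the linear polynomial $v$ with $v(y_n)=w(\lambda)$ and $v(\bar y_n)=-w(-\lambda)$ has these parities. Thus $\delta y_n$ is arbitrary, which proves (a).

The polynomial $v=-\lambda g_n(x-y_n)(x-\bar y_n)$ also has these parities. Hence every invariant is annihilated by the variation $\delta y_n=0$, $\delta\ln s_n=\lambda$. If $\Delta_\alpha F=0$, then $F/s(\alpha)$ is invariant, so $\alpha F=0$. If $\Delta_{\alpha\beta}F=0$, then $F/(s(\alpha)s(\beta))$ is invariant, so $(\alpha+\beta)F=0$. In the remaining cases of (b) and (c), divide by the stated solution and use (a). Finally, if $h\eta^{(\alpha,1)}=\Delta F$, then $2F-h[\ln s]_{\alpha,1}$ is invariant, so $h=0$.
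\end{proof}

\medskip\noindent\underline{4.2 Elimination of the variables attached to the finite poles}\medskip

Let $\partial_{\alpha,j}$ act on $F_n$ as $\partial/\partial y_n^{(\alpha,j)}$ in the coordinates (\ref{coords}). Let $\ord_\alpha F$ be the least $k\ge0$ such that $\partial_{\alpha,j}F=0$ for all $j\ge k$. For $\bk=(k_\alpha)$, let $\cA_\bk$ consist of the local functions with $\ord_\alpha\le k_\alpha$ for all $\alpha$. Thus $\cA_0$ consists of the functions of $n,t,u$.

For fixed $u$ we have $\delta y_{n+1}=u_ny_n^{-2}\delta y_n$. So $E$ preserves orders, and if $\ord_\alpha F\le k$, then
\begin{align}
\partial_{\alpha,k-1}EF&=\mu_\alpha E\,\partial_{\alpha,k-1}F &&(k\ge1),\label{ch1}\\
\partial_{\alpha,k-2}EF&=\mu_\alpha E\,\partial_{\alpha,k-2}F-2\eta^{(\alpha,1)}\mu_\alpha E\,\partial_{\alpha,k-1}F &&(k\ge2).\label{ch2}
\end{align}

If $0\in P$, we need the trivial densities
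\[
T_k=\Delta\bigl((-1)^n\eta_n^{(0,k)}\bigr)=(-1)^{n+1}[\ln(\lambda y_n-u_n)]_{0,k}.
\]
They satisfy $\ord_0T_k\le k$. Up to a function of $n$, $T_0$ equals $(-1)^{n+1}q_n$. Hence $(-1)^nq\in\cI$ whether or not $0\in P$. For $k\ge1$,
\[
\partial_{0,k-1}T_k=e,\qquad e_n=(-1)^n/u_n=-4(-1)^ng_n(0)g_{n+1}(0).
\]
Since $\Delta_0((-1)^ng(0)F)=(-1)^ng(0)\Delta F$, Lemma \ref{inv}(d) shows that
\begin{equation}\label{e}
h\in\cK,\quad he\in\im\Delta_0\quad\Longrightarrow\quad h=0 .
\end{equation}
Below, terms $he$ and $hT_k$ have $h\in\cK$, and they are absent when $\alpha\neq0$.

\begin{lemma}\label{pot}
Let $\ord_\alpha\Delta\sigma\le k$, where $k\ge0$. If $\alpha\ne0$, then $\ord_\alpha\sigma\le k$. If $\alpha=0$, then $\ord_0(\sigma-h(-1)^n\eta^{(0,k)})\le k$ for some $h\in\cK$. Consequently, for $k\ge1$,
\[
\partial_{\alpha,k-1}\Delta\sigma=\Delta_\alpha G+he,\qquad \ord_\alpha G\le k .
\]
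\end{lemma}

\begin{proof}
Suppose $l=\ord_\alpha\sigma>k$. By (\ref{ch1}), $\partial_{\alpha,l-1}\sigma\in\ker\Delta_\alpha$. By Lemma \ref{inv}(b), $\alpha=0$ and $\sigma=h(-1)^n\eta^{(0,l-1)}+\sigma'$, with $h\ne0$ and $\ord_0\sigma'\le l-1$. If $l-1>k$, applying $\partial_{0,l-2}$ to $\Delta\sigma$ gives $he+\Delta_0\partial_{0,l-2}\sigma'=0$, contrary to (\ref{e}). So $l-1=k$. The last assertion follows from (\ref{ch1}).
\end{proof}

The next lemma will show that each variable $y^{(\alpha,j)}$ accounts for at most one law.

\begin{lemma}\label{step}
Let $k_\alpha\ge1$ and $\Delta_\alpha G\in\cA_\bk$. Then $\partial_{-\alpha,k_{-\alpha}}G=\theta\,g(\alpha)^2$ with $\theta\in\cK$. If $\theta=0$, then $G\in\cA_\bk$.
\end{lemma}

\begin{proof}
Suppose $l=\ord_\beta G>k_\beta$ for some $\beta$. Since $\mu_\alpha\in\cA_\bk$, (\ref{ch1}) gives $\Delta_{\alpha\beta}\partial_{\beta,l-1}G=0$. Hence $\beta=-\alpha$ and $\partial_{\beta,l-1}G=\theta g(\alpha)^2$ with $0\ne\theta\in\cK$. If $l\ge k_\beta+2$, then (\ref{ch2}) gives
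\[
\Delta_{\alpha\beta}\,\partial_{\beta,l-2}G=2\theta\,\eta^{(\beta,1)}g(\alpha)^2 .
\]
Dividing by $g(\alpha)^2$ yields $\theta\eta^{(\beta,1)}\equiv0$, contrary to Lemma \ref{inv}(d). So $l=k_\beta+1$.
\end{proof}

The law in question is one of (\ref{eta}), once its density has been reduced to a lower order.

\begin{lemma}\label{rayleigh}
Let $k=k_\alpha\ge1$ and $l=k_{-\alpha}$. There is $I\in\cA_\bk$ such that $I\equiv\eta^{(\alpha,k+l-1)}$ and $\partial_{\alpha,k-1}I=\Delta_\alpha G$, where $\partial_{-\alpha,l}G$ is a nonzero constant multiple of $g(\alpha)^2$.
\end{lemma}

\begin{proof}
If $l=0$, take $I=\eta^{(\alpha,k-1)}$ and $G=-g(\alpha)$, using (\ref{mug}).

Let $l\ge1$ and $\epsilon=\lambda-\alpha$, and write $[\cdot]_j$ for $[\cdot]_{\alpha,j}$. Let $Y_n$ and $\bar Y_n$ be the Taylor polynomials of $y_n$ and $\bar y_n$ at $\alpha$ of degrees $k-1$ and $l-1$. Put
\[
\Lambda(Y,\bar Y)=\ln\frac{Y_n(\lambda-\bar Y_{n+1})-u_n}{Y_{n+1}-\bar Y_{n+1}},\qquad I=[\Lambda(Y,\bar Y)]_{k+l-1}\in\cA_\bk .
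\]
Equation (\ref{ric}) gives
\[
\Lambda(y,\bar Y)=\Lambda(y,\bar y)=\ln y_n,\qquad
\Lambda(Y,\bar y)=\ln(u_n/\bar y_n)-\Delta\ln(Y_n-\bar y_n)\equiv\ln y_n .
\]
Thus $\Lambda(Y,\bar Y)-\Lambda(Y,\bar y)$ is a mixed second difference with increments $O(\epsilon^k)$ and $O(\epsilon^l)$. It is $O(\epsilon^{k+l})$, and so $I\equiv\eta^{(\alpha,k+l-1)}$.

The derivative $\partial_{\alpha,k-1}$ varies $Y_n$ by $\epsilon^{k-1}$ and $Y_{n+1}$ by $\mu_\alpha\epsilon^{k-1}$. This contributes
\[
\Bigl[\frac1{Y_n-Z}-\frac{\mu_\alpha}{Y_{n+1}-\bar Y_{n+1}}\Bigr]_l
\]
to $\partial_{\alpha,k-1}I$, where
\[
Z=\frac{u_n}{\lambda-\bar Y_{n+1}}=\bar Y_n+\bigl([\bar y_n]_l-\mu_{-\alpha}^{-1}[\bar y_{n+1}]_l\bigr)\epsilon^l+O(\epsilon^{l+1}).
\]
By (\ref{mug}) the contribution is $\Delta_\alpha G'$, with
\[
G'=-[(Y-\bar Y)^{-1}]_l-g(\alpha)^2[\bar y]_l .
\]
Since $[\bar y]_l=(-1)^{l+1}y^{(-\alpha,l)}$, we have $\partial_{-\alpha,l}G'=(-1)^lg(\alpha)^2$. This settles the case $\alpha\neq0$.

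If $\alpha=0$, then $l=k$, and $\bar Y_{n+1}$ also varies, by $(-1)^k\mu_0\lambda^{k-1}$. We have
\[
Z':=\lambda-u_n/Y_n=Y_{n+1}+\bigl(y_{n+1}^{(0,k)}-\mu_0y_n^{(0,k)}\bigr)\lambda^k+O(\lambda^{k+1}),
\]
so the extra contribution is
\[
(-1)^k\mu_0\Bigl[\frac1{Y_{n+1}-\bar Y_{n+1}}-\frac1{Z'-\bar Y_{n+1}}\Bigr]_k
=(-1)^k\Delta_0\bigl(g(0)^2y^{(0,k)}\bigr).
\]
Altogether $\partial_{0,k}G=2(-1)^kg(0)^2$.
\end{proof}

For $\rho\in\cA_0$, the variational derivative is the sequence $\phi_k=\sum_n\partial\rho_n/\partial q_k$. It vanishes exactly when $\rho\in\Delta\cA_0$. Indeed, it clearly vanishes on $\Delta\cA_0$. Conversely, if $q^\circ$ is the base point, then modulo $\Delta\cA_0$ the density $\rho_n$ equals
\[
\int_0^1(q_n-q_n^\circ)\,\phi_n\bigl(q^\circ+\nu(q-q^\circ)\bigr)\,d\nu .
\]

\begin{lemma}\label{indep}
(a) If $F\in\cI$ and $\ord_\alpha F\le k$ with $k\ge1$, then $\partial_{\alpha,k-1}F=\Delta_\alpha G+he$ for some local $G$.

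(b) The densities in the Theorem are linearly independent over $\cK$ modulo $\im\Delta$.
\end{lemma}

\begin{proof}
(a) If $\alpha\ne0$, then (\ref{pair}) lets us write $F=F'+\Delta\sigma$ with $\ord_\alpha F'=0$, and Lemma \ref{pot} applies.

Let $\alpha=0$. Take $I_j\equiv\eta^{(0,2j-1)}$ and $G_j$ from Lemma \ref{rayleigh} with $k=l=j$, and write
\[
F=\sum_{j=1}^N\theta_jI_j+F'+\Delta\sigma,\qquad \theta_j\in\cK,\quad \ord_0F'=0 .
\]
Suppose $N>k$. Then $\ord_0\Delta\sigma\le N$, and Lemma \ref{pot} gives
\[
0=\partial_{0,N-1}F=\Delta_0(\theta_NG_N+G)+he,\qquad \ord_0G\le N .
\]
By (\ref{e}) and Lemma \ref{inv}(b), $\ord_0(\theta_NG_N+G)\le1$. Applying $\partial_{0,N}$ gives $\theta_N=0$. So we may take $N\le k$, and (a) follows from Lemmas \ref{pot} and \ref{rayleigh}.

(b) We may replace $\rho^*$ by $nq$. Suppose that a $\cK$-combination of the densities equals $\Delta\sigma$. The preceding argument, with $F=0$ and $k=0$, shows that no $\eta^{(0,2j-1)}$ occurs.

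Let $\theta\eta^{(\alpha,j)}$ be the highest term for some $\alpha\in P_+$. Lemma \ref{pot} gives $\ord_{-\alpha}\sigma=0$ and $\ord_\alpha\sigma\le j+1$. Then $\Delta_\alpha\partial_{\alpha,j}\sigma=\theta/y(\alpha)$, so $\partial_{\alpha,j}\sigma=-\theta g(\alpha)$. This depends on $y^{(-\alpha,0)}$ unless $\theta=0$.

The combination therefore lies in $\cA_0$. By Lemma \ref{pot} it lies in $\Delta\cA_0$, after adding a $\cK$-multiple of $(-1)^nq$ if $0\in P$. So its variational derivative vanishes. That of $\rho^{(j)}$ is a nonzero homogeneous polynomial of degree $j$, and those of $q,nq,(-1)^nq$ are $1,n,(-1)^n$. Hence all coefficients vanish.
\end{proof}

Now let $\rho\in\cS\cap\cA_\bk$ with $k=k_\alpha\ge1$. By (\ref{tri}),
\[
\ord_\alpha D\rho\le k+d_\alpha,\qquad \partial_{\alpha,k+d_\alpha-1}D\rho=\omega_\alpha\,\partial_{\alpha,k-1}\rho .
\]
Lemma \ref{indep}(a) gives $\partial_{\alpha,k-1}\rho=\Delta_\alpha G+he$. Subtracting $hT_k$ from $\rho$ removes $he$. By Lemmas \ref{step} and \ref{rayleigh}, subtracting a $\cK$-multiple of $I$ then makes $G\in\cA_\bk$. Finally, subtracting $\Delta\int G\,dy^{(\alpha,k-1)}$ makes $\partial_{\alpha,k-1}\rho=0$.

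Everything subtracted lies in $\cI\cap\cA_\bk$. So $k_\alpha$ has dropped by one and no other $k_\beta$ has grown. By induction,
\begin{equation}\label{red}
\cS=\cI+\cS_0,\qquad \cS_0=\cS\cap\cA_0 .
\end{equation}

\medskip\noindent\underline{4.3 Densities depending only on $n$, $t$ and $u$}\medskip

Fix one pole $\alpha\in P$, and put $d=d_\alpha$ and $x_n=\bar y_n(\alpha)$. Introduce a nonzero variable $r_n$, free at one site, so that
\begin{equation}\label{xr}
x_{n+1}=\alpha-u_n/x_n,\qquad r_{n+1}=r_nx_n^2/u_n .
\end{equation}
On functions of $t$ and $u$ define
\[
X=\sum_j\xi_j\,\partial_{q_j},\qquad \xi_j=r_{j+1}-r_j .
\]
Put $z_j=r_jx_j(x_j-\alpha)$. Then $z_{j+1}=r_j(u_j-\alpha x_j)$, and so
\begin{equation}\label{Xu}
Xu_j=z_j-z_{j+1}.
\end{equation}

\begin{lemma}\label{X}
Let $G$ be a germ of a function of $t$ and finitely many $u_i$. If $XG=\theta z_j$ for some $j$ and some $\theta\in\cK$, then $\theta=0$ and $G\in\cK$.
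\end{lemma}

\begin{proof}
By (\ref{Xu}) we can move $j$ to the left by adding to $G$ a finite sum $\theta\sum u_i$. After relabelling, we may assume that $j=0$ and that $G$ involves only $u_i$ with $i\ge0$.

Define power series in $\zeta$ by $\Phi_i=u_i/(1-\zeta\Phi_{i+1})$. The coefficient of $\zeta^i$ in $\Phi=\Phi_0$ is $u_0\cdots u_i$ plus a polynomial in $u_0,\dots,u_{i-1}$. These coefficients can therefore replace $u_0,u_1,\dots$ as coordinates. With $B=(1-\alpha^2\zeta)^{-1}$ we claim that
\begin{equation}\label{XPhi}
X\Phi_i=r_i\bigl(B(x_i^2-2\alpha\zeta x_i\Phi_i+\zeta\Phi_i^2)-\Phi_i\bigr).
\end{equation}
Put $w=1-\zeta\Phi_{i+1}=u_i/\Phi_i$. The series $\Psi_i=X\Phi_i$ are determined, order by order in $\zeta$, by
\[
\Psi_i/\Phi_i+r_i=r_{i+1}+\zeta\Psi_{i+1}/w .
\]
If we substitute the right side of (\ref{XPhi}) for $\Psi$, both sides become $B(r_{i+1}w-2\alpha\zeta r_ix_i+\zeta r_iu_i/w)$. This proves the claim.

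Write $X=r_0(X_0+x_0X_1+x_0^2X_2)$. Since $x_0$ is independent of $u$,
\[
X_2\Phi=B,\qquad X_0\Phi=B\zeta\Phi^2-\Phi,\qquad X_2G=\theta,\qquad X_0G=0 .
\]
The field $X_*=[X_2,X_0]+X_2$ satisfies $X_*\Phi=2B^2\zeta\Phi$ and $X_*G=\theta$. For $i\ge1$, the $i$-fold bracket $[\cdots[X_2,X_*],\dots,X_*]$ annihilates $G$ and sends $\Phi$ to $B(2B^2\zeta)^i$. Hence $G$ depends only on $t$ and on the constant term $u_0$ of $\Phi$. Then $\theta=X_*G=0$, and $\partial G/\partial u_0=X_2G=0$.
\end{proof}

Let $\rho\in\cS_0$. Since $g_n=1/(y_n(\lambda)+y_n(-\lambda))$ on $P$ and $\Omega$ is odd,
\[
\partial_{\alpha,d-1}f_n=-2\omega_\alpha g_n(\alpha)^2 .
\]
By (\ref{mug}), $\mu_\alpha g_{n+1}(\alpha)^2/r_{n+1}=g_n(\alpha)^2/r_n$. Together with (\ref{ch1}) this gives
\[
\partial_{\alpha,d-1}D\rho_n=-2\omega_\alpha\,g_n(\alpha)^2r_n^{-1}X\rho_n .
\]
Apply Lemma \ref{indep}(a) to $D\rho$ with $k=d$, and multiply by $r_n/g_n(\alpha)^2$. For $\alpha=0$ we have $r_ne_n/g_n(0)^2=4(-1)^nr_{n+1}$. We obtain
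\begin{equation}\label{Xrho}
X\rho_n=W_{n+1}-W_n+h(t)(-1)^nr_{n+1},
\end{equation}
where $W_n/r_n$ is a local function.

Fix $k<l$, and let $\partial_k,\partial_l$ be the derivatives in $q_k,q_l$ with the series $y_l$ and the variable $r_l$ held fixed. Then $y_j,r_j$ are independent of $q_l$ for $j\le l$, and independent of $q_k$ for $j>k$. Let $H=\sum_{|n|\le M}\rho_n$ with $M$ large, and let $H_{ij}=\partial^2H/\partial q_i\partial q_j$. Sum (\ref{Xrho}) over $|n|\le M$ and apply $\partial_k\partial_l$. This operator annihilates $W_{M+1}$, $W_{-M}$ and every $r_j$. Therefore
\begin{equation}\label{hess}
XH_{kl}+\sum_{j\ge l}H_{kj}\,\partial_l\xi_j+\sum_{j\le k}H_{jl}\,\partial_k\xi_j=0 .
\end{equation}
From (\ref{xr}) we compute
\begin{align*}
\partial_l\xi_l&=-r_{l+1}, & u_{l+1}\partial_l\xi_{l+1}&=r_{l+1}(x_{l+1}^2-2\alpha x_{l+1}+u_{l+1})=z_{l+1}+z_{l+2},\\
\partial_k\xi_k&=r_k, & u_{k-1}\partial_k\xi_{k-1}&=-r_k(x_k^2-\alpha^2+u_{k-1})=-z_{k-1}-z_k .
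\end{align*}

Say that $\rho$ has \emph{range} at most $R$ if $H_{kl}=0$ whenever $l-k>R$. Put $\Pi_{kl}=u_k\cdots u_l$, so that $X\Pi_{kl}=(r_{l+1}-r_k)\Pi_{kl}$. For $R\ge1$ and $l=k+R$, equation (\ref{hess}) says that $X(H_{kl}/\Pi_{kl})=0$. By Lemma \ref{X},
\begin{equation}\label{top}
H_{k,k+R}=h_k(t)\,\Pi_{k,k+R}.
\end{equation}
For $R\ge2$ we may also take $l=k+R-1$, which gives
\[
X(H_{kl}/\Pi_{kl})+h_k(z_{l+1}+z_{l+2})-h_{k-1}(z_{k-1}+z_k)=0 .
\]
By (\ref{Xu}), $2(h_k-h_{k-1})z_k$ is then of the form $XG$. Lemma \ref{X} shows that $h_k=h$ is independent of $k$. Subtracting $h\rho^{(R+1)}$ lowers the range. So, modulo $\cI$, the range can be reduced to at most $1$.

For the last steps we use $D_1$. By (\ref{comm}) and $D_1\cI\subset\im\Delta$, it maps $\cS_0$ into itself. Until (\ref{final}), all congruences are modulo $\Delta\cA_0$.

Let $\rho\in\cS_0$ have range at most $1$. By (\ref{top}), $\rho\equiv h_nu_nu_{n+1}+v_n(q_n,t)$. With primes denoting derivatives in $q_n$,
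\[
D_1\rho\equiv(h_n-h_{n+1})u_nu_{n+1}u_{n+2}+h_nu_nu_{n+1}(u_{n+1}-u_n)+v_n'(u_{n+1}-u_{n-1}).
\]
By the case $R=2$, $\gamma=h_n-h_{n+1}$ is independent of $n$. The density $D_1\rho-\gamma\rho^{(3)}$ has range at most $1$. By (\ref{top}),
\[
2(h_n-\gamma)u_{n+1}-2(h_n+\gamma)u_n+v_n''/u_n-v_{n+1}''/u_{n+1}
\]
does not depend on $u$. Hence
\[
\partial_{u_n}(v_n''/u_n)=2(h_n+\gamma)=2(h_{n-1}-\gamma).
\]
As $h_{n-1}-h_n=\gamma$, this forces $\gamma=0$. Integrating, we see that every element of $\cS_0$ of range at most $1$ has the form
\begin{equation}\label{low}
\rho\equiv h\,(u_nu_{n+1}+\tfrac12u_n^2)+m_nu_n+p_nq_n,\qquad h,m_n,p_n\in\cK .
\end{equation}
Then
\[
D_1\rho\equiv(m_n-m_{n+1})u_nu_{n+1}+(p_{n-1}-p_{n+1})u_n
\]
must also have the form (\ref{low}). It has no term $u_n^2$, so $m_n=m_{n+1}$. Thus in (\ref{low}) the coefficient of $u_n$ never depends on $n$. Applying this to $D_1\rho$ shows that $p_{n+1}-p_{n-1}$ is independent of $n$. So $p_n$ is a $\cK$-combination of $1$, $n$ and $(-1)^n$. With (\ref{red}) we conclude that
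\begin{equation}\label{final}
\cS\subset\cI+\cK\,nq=\cI+\cK\rho^* .
\end{equation}

\begin{proof}[Proof of the Theorem]
Let $\rho$ be a conserved density. By (\ref{final}), $\rho\equiv\sum\theta_i(t)\rho_i$, a finite sum over the listed densities. Applying $D$ gives $\sum\dot\theta_i\rho_i\equiv0$. By Lemma \ref{indep}(b) the $\theta_i$ are constant and unique. After subtracting the corresponding laws we have $\rho=\Delta G$. Then $\Delta(J+DG)=0$, and the remaining law is trivial by Lemma \ref{inv}(a).
\end{proof}

\noindent{\bf Example 1}. Take $\Omega=2\mathrm i/\lambda$ and $\Theta=\varepsilon\lambda^2$, and put $c_n=2\mathrm i\,g_n(0)$. The flow is
\[
\dot q_n=c_{n+1}-c_n+\varepsilon(u_{n+1}-u_{n-1}),\qquad u_nc_nc_{n+1}=1 .
\]
This is the first negative flow for $\varepsilon=0$, and the first mixed flow of \cite{ZT} for $\varepsilon=1$. The quantity $w_n=\dot c_n/c_n+\varepsilon(u_n-u_{n-1})$ satisfies $w_{n+1}+c_{n+1}=c_n-w_n$. The first law of item 2 becomes
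\[
\dot c_n=J_n-J_{n+1},\qquad J_n=\tfrac14(w_n+c_n)^2+\varepsilon\Bigl(\frac1{c_n}+\frac1{c_{n-1}}\Bigr).
\]
With $t_0=0$ we have $\rho^*\equiv n\ln u_n+t(c_n+2\varepsilon u_n)$.

For $\varepsilon=0$, the function $\varphi_n=\frac12(w_n+c_n)$ solves the dressing chain $\dot\varphi_n+\dot\varphi_{n+1}=\varphi_n^2-\varphi_{n+1}^2$. A further law has density $\varphi_n^3$ and flux $\frac34(\dot\varphi_n+\varphi_n^2)^2$. In this case the second family is the familiar one whose fluxes are KdV densities in the variable $t$ (cf.\ \cite{WSK,GHY}).

\medskip\noindent{\bf Example 2}. The second negative flow of \cite{ZT} satisfies
\begin{gather*}
\dot q_n=c_{1,n+1}-c_{1,n},\qquad u_nc_{0,n}c_{0,n+1}=1,\qquad a_{1,n}+a_{1,n-1}+c_{0,n}=0,\\
a_{1,n+1}-a_{1,n}+u_{n+1}c_{1,n+2}-u_nc_{1,n}=0 .
\end{gather*}
The first law of item 2 has, up to a factor and a trivial law, the density $c_{0,n}$ and the flux
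\[
J_n=-a_{1,n-1}\Bigl(\frac{\dot c_{0,n}}{c_{0,n}}+c_{1,n}\Bigr)-u_{n-1}c_{1,n-1}c_{1,n}.
\]
By the Theorem it is not equivalent to any combination of the laws (\ref{rho}).

\medskip\noindent{\bf Example 3}. Take $\Omega=\alpha\lambda/(\lambda^2-\alpha^2)$ with $\alpha\ne0$, and $\Theta=0$. With $K_n=\kappa_n(\alpha)$ the flow is
\[
\dot q_n=K_{n+1}-K_{n-1},\qquad u_n(K_{n+1}+K_n)(K_n+K_{n-1})=\alpha^2\bigl(K_n^2-\tfrac14\bigr).
\]
Up to scaling this is Adler's generic negative flow \cite{A}. Items 1, 3, 4 and 5 give a basis of its conservation laws. The lowest densities of item 3, and $\rho^*$ with $t_0=0$, are given by
\[
2\eta^{(\alpha,0)}-q\equiv\ln\frac{2K_n+1}{2K_n-1},\qquad \alpha\eta^{(\alpha,1)}\equiv2K_n,\qquad \rho^*\equiv n\ln u_n+2tK_n .
\]

\section{Conclusions}
We have found a basis of the local conservation laws of every flow (\ref{flow}) with at least one finite pole. There is one infinite family for $\lambda=\infty$ and one for each pole of the flow in the variable $\lambda^2$. Besides these there are only $\ln u_n$, the law (\ref{star}), and, when $\lambda=0$ is not a pole, $(-1)^n\ln u_n$. For the negative and mixed flows of \cite{ZT}, the laws given there are thus one of exactly two infinite families.

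The proof uses the assumption that the two Riccati solutions are finite, nonzero and distinct at each pole. It covers all the negative and mixed flows of \cite{ZT}. It does not cover the degenerate flows of \cite{A} in which the residue of $V_n$ is nilpotent up to a scalar, or in which a parameter $(-1)^n\beta$ cannot be removed.

\begin{thebibliography}{99}
\bibitem{PV} G.M. Pritula and V.E. Vekslerchik, Negative Volterra flows, J. Phys. A 36 (2003) 213; arXiv:nlin/0302030.
\bibitem{ZT} Z.-N. Zhu and H.-W. Tam, Negative Volterra flows and mixed Volterra flows and their infinitely many conservation laws, arXiv:nlin/0304015.
\bibitem{V} V.E. Vekslerchik, Functional representation of the Volterra hierarchy, arXiv:nlin/0410003.
\bibitem{A} V.E. Adler, Negative flows and non-autonomous reductions of the Volterra lattice, Open Commun. Nonlinear Math. Phys., Special Issue 1 (2024); arXiv:2307.08127.
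\bibitem{WSK} M. Wadati, H. Sanuki and K. Konno, Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws, Prog. Theor. Phys. 53 (1975) 419.
\bibitem{HY} I.T. Habibullin and M.V. Yangubaeva, Formal diagonalization of the discrete Lax operators and construction of conserved densities and symmetries for dynamical systems, arXiv:1305.7042.
\bibitem{GHY} R.N. Garifullin, I.T. Habibullin and R.I. Yamilov, Peculiar symmetry structure of some known discrete nonautonomous equations, arXiv:1501.05435.
\bibitem{FF} B. Feigin and E. Frenkel, Integrals of motion and quantum groups, arXiv:hep-th/9310022.
\bibitem{EF} B. Enriquez and B. Feigin, Integrals of motion of classical lattice sine-Gordon system, arXiv:hep-th/9409075.
\bibitem{Y} R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A 39 (2006) R541.
\end{thebibliography}
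\end{document}
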